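\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Rand}{\mathsf{Rand}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\RandLOCAL}{\mathsf{RandLOCAL}}
\newcommand{\DetLOCAL}{\mathsf{DetLOCAL}}
\newcommand{\SuppLOCAL}{\mathsf{SuppLOCAL}}
\newcommand{\ID}{\operatorname{ID}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tO}{\widetilde{O}}

\title{Derandomization in the $\LOCAL$ Model\\ at the Cost of a Single Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

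\begin{document}
\maketitle

\begin{abstract}
Chang, Kopelowitz, and Pettie proved that random bits can speed up a locally checkable problem by a factor of $\log n/\log\log n$, and that they give no speedup once the error probability is required to be $2^{-n^2}$. For larger error probabilities, the best general bound on the speedup is about $\log^2 n$, even if a network decomposition is supplied for free. We give a new derandomization in which all clusters of one graph partition fix their random bits \emph{simultaneously}. It applies to every locally checkable problem, on graphs of any degree, and has three consequences.
\begin{description}
\item[The threshold $2^{-n^2}$ can be relaxed.] An algorithm with error probability $2^{-cn\log n}$, for a suitable constant $c$, can be derandomized with constant overhead. One with error probability $2^{-n^{\epsilon}}$ can be derandomized with overhead $\tO(\log n)$.\footnote{Throughout the paper, $\tO(\cdot)$ hides $\poly(\log\log n)$ factors.}
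\item[On a known network, the exponential separation is essentially the largest one.] In the supported $\LOCAL$ model, every algorithm with error probability $n^{-2}$ can be derandomized with overhead $\tO(\log n)$, which is optimal up to a $\poly(\log\log n)$ factor. For every error probability $\delta\le 2^{-\log^4 n}$, the worst-case overhead is $\Theta(1+\log n/\log\log(1/\delta))$.
\item[On an unknown network, the only obstacle is one partition.] In the standard $\LOCAL$ model, the overhead for error probability $n^{-2}$ is at most $\poly(\log\log n)$ times the time to compute one sparse partition. This partition does not depend on the input and can be reused. The best known construction takes $\tO(\log^2 n)$ rounds, and we do not improve it.
\end{description}
\end{abstract}

\newpage

\section{Introduction}\label{sect:intro}

How much time can a distributed algorithm save by flipping coins? We study this question in Linial's $\LOCAL$ model~\cite{Linial92}. The network is an $n$-vertex graph $G=(V,E)$ whose vertices know $n$ and hold unique $O(\log n)$-bit IDs, and possibly input labels. In each synchronous round a vertex computes freely and exchanges messages of any size with its neighbors. The cost of an algorithm is its number of rounds. We distinguish three variants.

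\begin{description}
\item[$\DetLOCAL$:] The vertices are deterministic, and the output must always be correct.
\item[$\RandLOCAL$:] Each vertex has private random bits. The output may be incorrect with probability at most $\delta$.
\item[$\SuppLOCAL$:] This is the deterministic \emph{supported} model of Schmid and Suomela~\cite{SS13}. Every vertex knows $G$ and the IDs in advance, but each input label is initially known only to its owner. The labels may, for example, mark a subgraph on which the problem is to be solved.
\end{description}

For a locally checkable problem $\cP$, we denote the three complexities by $\Det_\cP(n)$, $\Rand_\cP(n,\delta)$, and $\Supp_\cP(n)$. The \emph{overhead} of a derandomization is the factor by which it increases the number of rounds.

Building on Brandt et al.~\cite{Brandt16}, Chang, Kopelowitz, and Pettie~\cite{CKP16} showed that for a large constant $\Delta$, $\Delta$-coloring a tree takes $\Theta(\log n)$ rounds deterministically and $\Theta(\log\log n)$ rounds with error $1/\poly(n)$. Thus an overhead of $\Omega(\log n/\log\log n)$ is unavoidable. Balliu, Brandt, Olivetti, and Suomela~\cite{BBOS20} constructed further problems with this ratio and asked whether a substantially larger one is possible. There are two general methods for bounding the ratio from above.

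\paragraph{Derandomization by Counting.}
Chang, Kopelowitz, and Pettie~\cite[Theorem 3]{CKP16} proved, in our notation, that
\begin{equation}\label{eq:ckp}
\Det_\cP(n)\;\le\;\Rand_\cP(n,2^{-n^2}).
\end{equation}
Their deterministic algorithm reads its ``random'' bits from a fixed table indexed by IDs, and a union bound over all graphs shows that a good table exists. This is still a standard way to turn deterministic lower bounds into randomized ones; see~\cite{Balliu26} for a recent example. Dahal et al.~\cite{Dahal23} weakened its assumptions, and Ghaffari and Kuhn~\cite{GK19} studied the consequences of improving the error threshold.

\paragraph{Derandomization by Conditional Expectations.}
Ghaffari, Harris, and Kuhn~\cite{GHK18} fix the random bits along a network decomposition, one color class after another. Together with the decomposition of Rozho\v{n} and Ghaffari~\cite{RG20}, this gives polylogarithmic overhead for error $1/\poly(n)$. With that of Ghaffari and Grunau~\cite{GG24}, the overhead is $\tO(\log^2 n)$.

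This method pays $\log^2 n$ twice. It pays once to \emph{compute} the decomposition. It pays again to \emph{use} it, since there are $O(\log n)$ classes and each has clusters of diameter $O(\log n)$. The second cost is regarded as inherent to the framework~\cite{FHJM26}, and it is present even in $\SuppLOCAL$, where the decomposition is free~\cite{FHSS19}.

\subsection{New Results}

We remove the second cost. Our derandomization needs a single partition in which each small ball meets few clusters, and it communicates across a cluster only a constant number of times. Table~\ref{table:overhead} summarizes the consequences.

\begin{table}[h!]
\centering
{\small
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Model} & {\bf Error $\delta$} & {\bf Previous overhead} & {\bf New overhead}\\\hline
$\DetLOCAL$ & $2^{-n^2}$ & $1$ \cite{CKP16} & \\
 & $2^{-cn\log n}$ & $\tO(\log^2 n)$ \cite{GHK18,GG24} & $O(1)$\\
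 & $2^{-n^\epsilon}$ & $\tO(\log^2 n)$ \cite{GHK18,GG24} & $\tO(\log n)$\\
 & $n^{-2}$ & $\tO(\log^2 n)$ \cite{GHK18,GG24} & $\tO(\text{time for one partition})$\\\hline
$\SuppLOCAL$ & at most $2^{-\log^4 n}$ & $O(\log^2 n)$ \cite{GHK18,LS93} & $\Theta(1+\log n/\log\log(1/\delta))$\\
 & $n^{-2}$ & $O(\log^2 n)$ \cite{GHK18,LS93} & $\tO(\log n)$\\\hline
\end{tabular}}
\caption{\label{table:overhead}General bounds for locally checkable problems on graphs of arbitrary degree.}
\end{table}

\begin{description}
\item[The threshold $2^{-n^2}$ can be relaxed.]
Up to a constant factor, (\ref{eq:ckp}) holds with $n^2$ replaced by $O(n\log n)$ (Corollary~\ref{cor:nlogn}). This error probability is far too large for a union bound over all graphs. With overhead $\tO(\log n)$, we can replace $n^2$ by $n^\epsilon$ for any constant $\epsilon>0$ (Theorem~\ref{thm:neps}).

\item[On a known network, the exponential separation is essentially the largest one.]
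Our main result (Theorem~\ref{thm:supp}) is that every locally checkable problem satisfies
\begin{align*}
\Supp_\cP(n)&\;\le\;\tO(\log n)\cdot\Rand_\cP(n,n^{-2}),\\
\Supp_\cP(n)&\;\le\;O\Big(1+\frac{\log n}{\log\log(1/\delta)}\Big)\cdot\Rand_\cP(n,\delta)\qquad\text{for all }0<\delta\le 2^{-\log^4 n}.
\end{align*}
Sinkless orientation shows that the second bound is optimal, and that the first is optimal up to a $\poly(\log\log n)$ factor. Up to that factor, this answers the question of~\cite{BBOS20} in the supported model. For instance, every locally checkable problem with a $\poly(\log\log n)$-round randomized algorithm, such as $\Delta$-coloring of general graphs~\cite{FHM23}, takes $\tO(\log n)$ rounds in $\SuppLOCAL$.

The result also constrains lower bounds in $\DetLOCAL$. A proof of a ratio beyond $\tO(\log n)$ must exploit the vertices' ignorance of the network. Many known lower bounds carry over to $\SuppLOCAL$~\cite{SOsimple23,BBBO24}, and a proof of this kind cannot give such a ratio.

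\item[On an unknown network, the only obstacle is one partition.]
In $\DetLOCAL$ the overhead for error $n^{-2}$ is at most $\poly(\log\log n)$ times the time to compute one sparse partition (Theorem~\ref{thm:part}). Any polynomial improvement for this one task would therefore improve the overhead for all problems. Unconditionally, $k$ successive instances on the same network, each solvable in $T$ randomized rounds, can be solved in $\tO((\log^2 n+k\log n)T)$ deterministic rounds. The previous bound was $\tO(kT\log^2 n)$.
\end{description}

The statement one would most like is $\Det_\cP(n)\le\tO(\log n)\cdot\Rand_\cP(n,n^{-2})$. We do not prove it. For a single instance on an unknown network with error $n^{-2}$, our overhead is still $\tO(\log^2 n)$, because that is the current cost of the partition.

\paragraph{Related Ideas.}
The fixed table of random bits comes from~\cite{CKP16}. We give each cluster many columns of such a table and let each constraint veto a few of them. This is in the spirit of Linial's color reduction~\cite{Linial92} and its extensions to lists and binary conflicts~\cite{FHK16,MT20}. The closest earlier statement we know is due to Bernshteyn~\cite{Bernshteyn23}: if each bad event has at most $K$ variables, each variable is in at most $d$ events, and each event has probability below $d^{-K}$, then the variables can be fixed greedily in any order. Theorem~\ref{thm:veto} fixes them all at once under a condition of the same shape.

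Sparse partitions were introduced by Jia et al.~\cite{Jia05}, and we obtain them by random shifts~\cite{LS93,MPX13,Filtser20}. The error reduction in Section~\ref{sect:error} is closely related to the recent $\poly(\log\log n)$-round algorithm for the Lov\'asz local lemma of Flin et al.~\cite{FGHMN26}. We need it only as a tool, and give a direct proof.

\section{Preliminaries}\label{sect:prelim}

\paragraph{Graph Notation.}
We write $N^t(v)$ for the set of vertices within distance $t$ of $v$, including $v$. The graph $G^t$ joins all pairs of vertices at distance at most $t$, and one round in $G^t$ costs $t$ rounds in $G$. Logarithms are to base 2, and $n$ is assumed to be sufficiently large.

\paragraph{Locally Checkable Problems.}
An \emph{instance} is an $n$-vertex graph with port numbers, IDs, and input labels of $\poly(n)$ bits. Hence there are at most $2^{n^a}$ instances, for a constant integer $a\ge2$. A problem $\cP$ is \emph{locally checkable} if there is a constant $r$ such that an output is correct exactly when the labeled subgraph on $N^r(v)$ is acceptable for every $v$. We place no bound on the degree or on the output alphabet. Throughout, $c=a+4$, and hidden constants may depend on $a$ and $r$.

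We let $\Rand_\cP(n,\delta)$ be the least $T\ge1$ such that some $T$-round algorithm errs with probability at most $\delta$ on every instance. The algorithm may read the IDs. As in~\cite{CKP16}, each vertex $u$ draws its random string $x_u$ uniformly from a finite set $\Omega$. Inequality (\ref{eq:ckp}) is stated in~\cite{CKP16} for algorithms with error $1/N$ on graphs of size $N=2^{n^2}$. Padding the graph turns such an algorithm into one with error $1/N$ on $n$ vertices, so our results apply to that formulation too.

\paragraph{Bad Events.}
Let $\cA$ be a $T$-round algorithm with error at most $\delta$. We call $t=T+r+1$ its \emph{reach}. Let $B_v$ be the event that the output of $\cA$ is not acceptable at $v$. Then $\Pr[B_v]\le\delta$, the event depends only on the strings $x_u$ with $u\in N^t(v)$, and $v$ can learn its description in $t$ rounds. Once the vertices hold strings that avoid every $B_v$, they solve $\cP$ by running $\cA$.

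\paragraph{Sparse Partitions.}
A \emph{$(t,K,D)$-partition} divides $V$ into clusters such that
\begin{itemize}
\item any two vertices of a cluster are at distance at most $D$ in $G$, and
\item every ball $N^t(v)$ meets at most $K$ clusters.
\end{itemize}
The partition is \emph{given} if the clusters have distinct names and each vertex knows the name of its own. A $(1,K,D)$-partition of $G^t$ is a $(t,K,tD)$-partition of $G$. The next two lemmas are standard~\cite{MPX13,Filtser20}; we include their short proofs.

\begin{lemma}\label{lem:shift}
Let $d_1,\ldots,d_m$ be integers. Let $s_1,\ldots,s_m$ be independent nonnegative integers with $\Pr[s_i\ge y]=q^y$ for $y=0,1,\ldots$, where $0<q<1$. For integers $k\ge1$ and $w\ge0$, the probability that more than $k$ of the values $s_i-d_i$ lie within $w$ of their maximum is at most $(1-q^{w+1})^k$.
\end{lemma}
\begin{proof}
Assume $m>k$, and break ties by index. Condition on which $k$ values are the largest and on all the other values. Let $z$ be the largest of the others. The top $k$ values are then independent, and each is conditioned only on being at least $z$ or at least $z+1$. By memorylessness, each exceeds $z+w$ with probability at least $q^{w+1}$. If any of them does, at most $k$ values lie within $w$ of the maximum.
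\end{proof}

\begin{lemma}\label{lem:exists}
For integers $t\ge1$ and $\log^2 n\le K\le n$, every graph has a $(t,K,O(t\log n/\log K))$-partition.
\end{lemma}
\begin{proof}
Measure distances in $G^t$. Each vertex $z$ draws a shift $s_z$ with $q=K^{-1/9}$. Each $u$ joins the cluster of the $z$ that maximizes $s_z-\dist(u,z)$. The maximum is nonnegative, so $\dist(u,z)\le s_z$. With probability at least $1-1/n$, all shifts are at most $\lceil18\log n/\log K\rceil$.

If $v$ or a neighbor of $v$ joins $z$, then $s_z-\dist(v,z)$ is within 2 of the maximum at $v$. By Lemma~\ref{lem:shift}, there are more than $K$ such $z$ with probability at most $\exp(-K^{2/3})\le n^{-2}$. A union bound shows that some choice of shifts works.
\end{proof}

\paragraph{Deterministic Subroutines.}
A \emph{network decomposition} is a partition into colored clusters in which clusters of the same color are non-adjacent. The \emph{weak diameter} of a cluster is the largest distance, in the whole graph, between two of its vertices.

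\begin{theorem}[\cite{RG20,GGR21}]\label{thm:smallND}
On graphs with at most $m$ vertices and $O(\log n)$-bit IDs, a network decomposition with $O(\log m)$ colors and weak diameter $\poly(\log m)$ can be computed deterministically in $\poly(\log m)\cdot\log^* n$ rounds.
\end{theorem}

\begin{theorem}[\cite{GG24}]\label{thm:GG}
In $\DetLOCAL$ one can compute
\begin{enumerate}
\item[(i)] a network decomposition with $O(\log n)$ colors and diameter $O(\log n)$, in $\tO(\log^2 n)$ rounds;
\item[(ii)] an independent set that has a member within distance $O(\log\log n)$ of every vertex, in $\tO(\log n)$ rounds.
\end{enumerate}
\end{theorem}

\section{Fixing All Clusters at Once}\label{sect:veto}

When $\delta$ is much larger than $2^{-n^2}$, a fixed table of random strings may fail on many instances. However, we can still ensure that no vertex, in any instance, sees many \emph{independent} failures. A few columns of the table then account for all the failures at that vertex, and the clusters avoid those columns.

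\begin{theorem}\label{thm:veto}
Let $1\le K\le n$, and let $\cA$ be an algorithm for $\cP$ with reach $t$ and error at most $n^{-cK}$. Given any $(t,K,D)$-partition, $\cP$ can be solved deterministically in $O(t+D)$ rounds.
\end{theorem}

\begin{proof}
Let $s=n^{a+1}$ and $L=n^{a+3}$. Consider a table $\phi$ with one row for each possible ID, with $L$ columns, and with entries in $\Omega$. If the cluster of $u$ selects column $\ell$, then $u$ uses the string $x_u=\phi(\ID(u),\ell)$.

Fix an instance, a partition in which every ball of radius $t$ meets at most $K$ clusters, and a vertex $v$. A \emph{selection at $v$} assigns a column to each cluster that meets $N^t(v)$. There are at most $L^K$ selections. A selection is a \emph{failure} if $B_v$ occurs under it. Two selections are \emph{disjoint} if no column is used by both.

Choose the entries of $\phi$ independently and uniformly. Each selection is then a failure with probability at most $n^{-cK}$. Pairwise disjoint selections read disjoint sets of entries, so they fail independently. The probability that $v$ has $s$ pairwise disjoint failures is therefore at most
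\[
\big(L^K n^{-cK}\big)^s\;=\;n^{-Ks}\;\le\;2^{-s}.
\]
There are at most $2^{n^a}\cdot n^n\cdot n<2^s$ choices of instance, partition, and vertex. Hence for some table, none of these choices has $s$ pairwise disjoint failures. All vertices use the lexicographically first such table, which requires no communication.

\begin{framed}
\begin{enumerate}
\item Each vertex $v$ computes a maximal family $F_v$ of pairwise disjoint failures at $v$. It \emph{vetoes} every column used by a member of $F_v$.
\item Each cluster selects the first column that is not vetoed by any vertex within distance $t$ of the cluster.
\item The vertices run $\cA$ with the resulting strings.
\end{enumerate}
\end{framed}

Each vertex vetoes fewer than $sK$ columns. Fewer than $nsK\le L$ columns are vetoed in total, so Step 2 is well defined. The resulting selection at $v$ uses no column vetoed by $v$, and is thus disjoint from every member of $F_v$. By maximality of $F_v$, it is not a failure. So no bad event occurs and the output is correct. Steps 1 and 3 take $O(t)$ rounds, and Step 2 takes $O(t+D)$ rounds.
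\end{proof}

The partition into singletons is a $(t,n,0)$-partition, and it is available for free.

\begin{corollary}\label{cor:nlogn}
For every locally checkable problem, $\Det_\cP(n)=O\big(\Rand_\cP(n,2^{-cn\log n})\big)$.
\end{corollary}

\begin{remark}
In the language of~\cite{CKP16}, the randomized complexity at size $n$ is at least a constant times the deterministic complexity at size $\Theta(\log n/\log\log n)$, rather than $\sqrt{\log n}$. For bounded degree and bounded labels this also follows by counting instances. For general graphs that count is too large.
\end{remark}

\section{Reducing the Error Probability}\label{sect:error}

The partitions of Lemma~\ref{lem:exists} have $K\ge\log^2 n$, so Theorem~\ref{thm:veto} needs quasi-polynomially small error. We show that this costs only a $\poly(\log\log n)$ factor. The first step is the resampling algorithm of Moser and Tardos~\cite{MT10}.

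\begin{lemma}\label{lem:MT}
For every integer $k\ge1$, $\Rand_\cP(n,n^{-k})=O(k)\cdot\Rand_\cP(n,n^{-2})$.
\end{lemma}
\begin{proof}
Take an algorithm with error $n^{-2}$ and reach $t$, and sample its random strings. Call $v$ \emph{violated} if $B_v$ currently occurs. In each of $k$ iterations, every violated $v$ that has the smallest ID among the violated vertices of $N^{2t}(v)$ resamples all the strings in $N^t(v)$. The balls resampled in one iteration are disjoint, so we may regard them as resampled one after another.

If a violated vertex remains at the end, at least $k$ resamplings took place. Fix a candidate sequence $v_1,\ldots,v_k$ for the first $k$ of them. It determines which samples each $B_{v_i}$ is evaluated on. These sets of samples are disjoint, since the samples read at step $i$ are replaced in that step. So the sequence arises with probability at most $n^{-2k}$. There are $n^k$ sequences.
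\end{proof}

\begin{theorem}\label{thm:amplify}
For every integer $j$ with $\log n\le j\le n^{1/10}$,
\[
\Rand_\cP(n,n^{-j})\;\le\;\poly(\log j)\cdot\Rand_\cP(n,n^{-2}).
\]
\end{theorem}

\begin{proof}
Set
\[
h=\lceil\log j\rceil,\qquad k=h^2,\qquad k'=h\lceil\log n\rceil,\qquad m=j^4,\qquad L=j^6.
\]
Note that $h\ge\log\log n$, so $h$ is large. By Lemma~\ref{lem:MT}, at overhead $O(h^3)$ we may start from an algorithm $\cA$ with error at most $n^{-h^3}$. Let $t$ be its reach. For the rest of the proof, distances and rounds refer to $G^t$, so $B_v$ depends only on the strings in $N^1(v)$. It suffices to find strings that avoid all bad events in $\poly(h)$ rounds, with probability at least $1-n^{-j}$.

Each vertex $u$ draws independent strings $x_u^0,x_u^1,\ldots,x_u^L$, one for each \emph{column}. Column 0 is the default. We switch to other columns inside a few balls, which cover the places where something can go wrong.

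\paragraph{Patterns.}
A \emph{pattern} is a set of vertices, called \emph{centers}, each with a radius in $\{0,\ldots,2h^2\}$ and a column in $\{1,\ldots,L\}$. The \emph{score} of a center $z$ at $u$ is the radius of $z$ minus $\dist(u,z)$. If some score at $u$ is nonnegative, then $u$ uses the column of the center with the highest score, with ties broken by ID. Otherwise $u$ uses column 0.

A center is \emph{relevant} to $v$ if its score at $v$ is at least $-1$ and is within 2 of the highest score at $v$. Scores at adjacent vertices differ by at most 1. Hence deleting the centers that are not relevant to $v$ does not change the columns used in $N^1(v)$.

A \emph{failure} is a pair $(v,\pi)$ such that $\pi$ is a pattern with at most $k$ centers and $B_v$ occurs under $\pi$. The failure \emph{reads} the table entries used in $N^1(v)$ under $\pi$. We call $v$ a \emph{suspect} if it belongs to a failure. For a set $R\subseteq V$, we call $v$ \emph{$R$-fragile} if $B_v$ occurs under some pattern with at most $k'$ centers, all of them in $R$. Both properties can be tested in $O(h^2)$ rounds. Finally, a set of vertices is \emph{scattered} if its pairwise distances exceed 2.

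\paragraph{The Algorithm.}
\begin{framed}
\begin{enumerate}
\item Find the suspects. Compute a set $R$ of at most $m$ \emph{representatives}, and assign each suspect to a representative within distance $2h$.
\item Give each representative a radius between $2h+1$ and $2h^2$. Do this so that, with $R$ as the set of centers, every vertex has at most $k'$ relevant centers and every $R$-fragile vertex has at most $k$.
\item Each representative $z$ considers the failures $(v,\pi)$ in which $v$ is assigned to $z$ and column 0 is not read. It computes a maximal family $F_z$ of these in which no two members read a common column. It \emph{vetoes} every column read by a member of $F_z$.
\item Each representative takes the first column in $\{1,\ldots,L\}$ that is not vetoed by a representative within distance $2h^2+2h+1$. The vertices use the strings given by the resulting pattern $\pi^\star$.
\end{enumerate}
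\end{framed}

The following claims, proved in the Appendix, justify Steps 1 and 2. If a step does not finish within its time bound, the algorithm stops with an arbitrary output.

\begin{claim}\label{clm:few}
With probability at least $1-n^{-2j}$, there are no $j$ failures that read pairwise disjoint sets of entries. In particular, there is no scattered set of $j$ suspects.
\end{claim}
\begin{claim}\label{clm:reps}
If there is no scattered set of $j$ suspects, then Step 1 can be carried out in $O(h^2)$ rounds, with probability at least $1-n^{2-2j}$.
\end{claim}
\begin{claim}\label{clm:fragile}
With probability at least $1-n^{-m}$, simultaneously for all $R$ with $|R|\le m$, there is no scattered set of $m$ vertices that are $R$-fragile.
\end{claim}
\begin{claim}\label{clm:radii}
If $|R|\le m$ and there is no scattered set of $m$ vertices that are $R$-fragile, then Step 2 can be carried out deterministically in $\poly(h)$ rounds.
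\end{claim}

\paragraph{Analysis.}
The conclusions of all four claims hold except with probability $n^{-2j}+n^{2-2j}+n^{-m}\le n^{-j}$. Assume that they hold. The members of $F_z$ read disjoint entries, so $|F_z|<j$. Fewer than $mjk<L$ columns are vetoed in total, so Step 4 is well defined. The whole algorithm takes $\poly(h)$ rounds.

Suppose that $B_v$ occurs under $\pi^\star$. Let $\pi$ be the restriction of $\pi^\star$ to the centers relevant to $v$, so that $B_v$ also occurs under $\pi$. The pattern $\pi$ has at most $k'$ centers, all in $R$, and so $v$ is $R$-fragile. By Step 2, $\pi$ then has at most $k$ centers. Thus $(v,\pi)$ is a failure and $v$ is a suspect.

Let $z$ be the representative of $v$. Its radius is at least $2h+1$, so no vertex of $N^1(v)$ uses column 0. Every column used in $N^1(v)$ belongs to a center within distance $2h^2+1$ of $v$, and by Step 4 it is not vetoed by $z$. Hence $(v,\pi)$ could be added to $F_z$. This contradicts the maximality of $F_z$.
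\end{proof}

\section{The Largest Gap on a Known Network}\label{sect:supp}

In $\SuppLOCAL$, all vertices can compute the same partition without communicating. Combining the previous two sections gives our main result.

\begin{theorem}\label{thm:supp}
Let $\cP$ be a locally checkable problem.
\begin{enumerate}
\item[(i)] If $0<\delta\le2^{-\log^4 n}$, then $\displaystyle\Supp_\cP(n)\le O\Big(1+\frac{\log n}{\log\log(1/\delta)}\Big)\cdot\Rand_\cP(n,\delta)$.
\item[(ii)] $\Supp_\cP(n)\le\tO(\log n)\cdot\Rand_\cP(n,n^{-2})$.
\end{enumerate}
The overhead in (i) is optimal up to a constant factor for every such $\delta$. The overhead in (ii) is optimal up to a $\poly(\log\log n)$ factor.
\end{theorem}

\begin{proof}
For (i), let $t$ be the reach of a fastest algorithm with error $\delta$, and put
\[
K=\min\Big\{n,\;\Big\lfloor\frac{\log(1/\delta)}{c\log n}\Big\rfloor\Big\}.
\]
Then $\delta\le n^{-cK}$. Since $\log(1/\delta)\ge\log^4 n$, we also have $K\ge\min\{n,\sqrt{\log(1/\delta)}\}\ge\log^2 n$. Every vertex computes the lexicographically first partition that satisfies Lemma~\ref{lem:exists}. Theorem~\ref{thm:veto} then solves $\cP$ in $O(t\log n/\log K)$ rounds, which is the stated bound.

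For (ii), apply Theorem~\ref{thm:amplify} with $j=\lceil\log^3 n\rceil$. This reduces the error to $2^{-\log^4 n}$ at overhead $\poly(\log\log n)$. Now apply (i).

For optimality, consider \emph{sinkless orientation}: orient the marked subgraph so that every vertex of degree at least 3 has an outgoing edge. This problem requires $\Omega(\log n)$ rounds in $\SuppLOCAL$~\cite{SOsimple23}. Ghaffari and Su~\cite{GS17} solve it on $N$-vertex graphs of minimum degree at least 3 in $O(\log\log N)$ rounds, with error $1/N$. Vertices of smaller degree can simulate attached copies of $K_4$. Padding to $N=\lceil1/\delta\rceil$ vertices gives $\Rand_\cP(n,\delta)=O(\log\log(1/\delta))$ for all $\delta\le n^{-2}$. So the overhead is $\Omega(\log n/\log\log(1/\delta))$. It is also $\Omega(1)$, as the problem of outputting the neighbors' inputs shows.
\end{proof}

Applying (i) with $\delta=2^{-n^\epsilon}$ gives a much stronger form of (\ref{eq:ckp}) in this model.

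\begin{corollary}
For every constant $\epsilon>0$, $\Supp_\cP(n)=O\big(\Rand_\cP(n,2^{-n^\epsilon})\big)$. The exponent $n^\epsilon$ cannot be replaced by $n^{o(1)}$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:supp} also holds if the randomized algorithm knows $G$ in advance. Our proofs use only the properties of the events $B_v$ listed in Section~\ref{sect:prelim}, and these remain true when all vertices know $G$.
\end{remark}

\section{Derandomization on an Unknown Network}\label{sect:det}

In $\DetLOCAL$ the partition has to be computed. Fix any integer-valued function $K=K(n)$ with $\log n\le K\le2^{\poly(\log\log n)}$. Let $\Part(n)\ge1$ be such that a $(1,K,O(\Part(n)))$-partition of every $n$-vertex graph can be computed deterministically in $\Part(n)$ rounds.

\begin{theorem}\label{thm:part}
For every locally checkable problem,
\[
\Det_\cP(n)\;\le\;\tO(\Part(n))\cdot\Rand_\cP(n,n^{-2}).
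\]
Moreover, let $T=\Rand_\cP(n,n^{-2})$. Any $k$ successive instances of $\cP$ on the same network can be solved in $\tO((\log^2 n+k\log n)T)$ rounds of $\DetLOCAL$, even if each input depends on the earlier outputs.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:amplify} with $j=cK$ gives an algorithm with error $n^{-cK}$ and reach $t=\tO(T)$. Compute a partition of $G^t$ and apply Theorem~\ref{thm:veto}. This takes $O(t\cdot\Part(n))$ rounds.

For the second statement take $K=\lceil\log^2 n\rceil$, and compute the network decomposition of $G^{2t}$ from Theorem~\ref{thm:GG}(i). Each ball $N^t(v)$ is a clique of $G^{2t}$, so it meets at most one cluster of each color. The clusters therefore form a $(t,K,O(t\log n))$-partition. It is computed once, in $\tO(t\log^2 n)$ rounds. Theorem~\ref{thm:veto} holds for every input, so each instance takes $O(t\log n)$ further rounds.
\end{proof}

When $K$ is polynomial in $n$, the partition can be computed in nearly logarithmic time, by the clustering scheme of Awerbuch et al.~\cite{AGLP89}.

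\begin{theorem}\label{thm:neps}
For every constant $0<\epsilon\le1$ and every locally checkable problem,
\[
\Det_\cP(n)\;\le\;\tO(\log n)\cdot\Rand_\cP(n,2^{-n^\epsilon}).
\]
\end{theorem}

\begin{proof}
Let $t$ be the reach of the randomized algorithm, and measure distances and rounds in $G^t$. Put $\kappa=\lceil n^{\epsilon/2}\rceil$. At level $i$ we have clusters with a set $C_i$ of centers, and each of their vertices is within distance $r_i$ of its center. At level 0 the clusters are the singletons and $r_0=0$.

Let $d_i=2r_i+2$. A center is \emph{heavy} if at least $\kappa$ members of $C_i$ lie within distance $d_i$ of it. The clusters of the other centers become final. Join two heavy centers if their distance is at most $2d_i$, and let $C_{i+1}$ be the independent set that Theorem~\ref{thm:GG}(ii) finds in this graph. Each cluster with a heavy center merges into the cluster of the member of $C_{i+1}$ nearest to that center. Thus $r_{i+1}=O(d_i\log\log n)$.

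The balls of radius $d_i$ around the members of $C_{i+1}$ are disjoint, so $|C_{i+1}|\le|C_i|/\kappa$. Hence there are at most $2/\epsilon+1$ levels. All radii are $(\log\log n)^{O(1/\epsilon)}$, and the construction takes $\tO(\log n)$ rounds.

Suppose $N^1(v)$ meets a final cluster of level $i$ with center $z$. Every level-$i$ cluster that meets $N^1(v)$ has its center within distance $d_i$ of $z$. Since $z$ is not heavy, there are fewer than $\kappa$ of them. So $N^1(v)$ meets at most $K=\lceil2/\epsilon+1\rceil\kappa$ final clusters. As $cK\log n\le n^\epsilon$, Theorem~\ref{thm:veto} applies.
\end{proof}

\appendix

\section{Proofs of Claims~\ref{clm:few},~\ref{clm:reps},~\ref{clm:fragile}, and~\ref{clm:radii}}

We keep the notation of Theorem~\ref{thm:amplify}. Under any fixed pattern the strings in use are independent and uniform, so each $B_v$ occurs with probability at most $n^{-h^3}$.

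\begin{proof}[Proof of Claim~\ref{clm:few}]
There are $n(2h^2+1)L<n^2$ ways to choose a center with its radius and column. So there are at most $n^{2k+1}$ pairs $(v,\pi)$ in which $\pi$ has at most $k$ centers. Pairs that read disjoint entries are failures independently. The probability of $j$ such failures is therefore at most $(n^{2h^2+1-h^3})^j\le n^{-2j}$. Failures at scattered vertices read disjoint entries, which gives the second statement.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:reps}]
We use repeated sampling, in the manner of Gfeller and Vicari~\cite{GV07}. Put $\lambda=2j^2$ and $A=25j\lambda$. Then $e^{-\lambda}\le n^{-2j}$ and $A\le n$. Define $m_0=n$ and $m_{i+1}=\sqrt{Am_i}$, so that $m_i\ge A$ for all $i$. Let $R_0$ be the set of suspects.

Suppose that $|R_i|\le m_i$. Let $p$ be a power of two between $\sqrt{j\lambda/m_i}$ and twice that value; note that $p\le2/5$. Sample each member of $R_i$ independently with probability $p$. An unsampled member with a sampled member within distance 2 points to one such member and drops out. All other members form $R_{i+1}$.

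Since $pm_i\ge3\lambda$, a Chernoff bound shows that at most $2pm_i$ members are sampled, except with probability $e^{-\lambda}$. Call a member \emph{dense} if at least $\lambda/p$ members of $R_i$, including itself, lie within distance 2 of it. A dense member has no sampled member within distance 2 with probability at most $e^{-\lambda}$.

A maximal scattered set of non-dense members has size less than $j$, and every non-dense member is within distance 2 of it. So there are at most $j\lambda/p$ non-dense members. Thus, except with probability $(n+1)e^{-\lambda}$,
\[
|R_{i+1}|\;\le\;2pm_i+j\lambda/p\;\le\;5\sqrt{j\lambda m_i}\;=\;m_{i+1}.
\]
Take $R=R_h$. Since $2^h\ge\log n$, we have $m_h=A(n/A)^{2^{-h}}\le2A=100j^3\le m$. Following the pointers leads from each suspect to a representative within distance $2h$. The total error probability is at most $h(n+1)n^{-2j}\le n^{2-2j}$.
\end{proof}

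\begin{proof}[Proof of Claim~\ref{clm:fragile}]
Fix $R$ with $|R|\le m$. There are at most $m(2h^2+1)L<j^{11}$ ways to choose a center in $R$ with its radius and column. So there are at most $j^{11k'}\le n^{12h^2}$ patterns with at most $k'$ centers in $R$. A given vertex is therefore $R$-fragile with probability at most $n^{12h^2-h^3}\le n^{-4}$. These events are independent on a scattered set. There are at most $n^{2m}$ choices of $R$ and at most $n^m$ scattered sets of size $m$. The union bound gives $n^{2m}\cdot n^m\cdot n^{-4m}=n^{-m}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:radii}]
Here $R$ and the set of $R$-fragile vertices are fixed. Say that a vertex is \emph{crowded} if it has more relevant centers than Step 2 allows.

We first choose the radii at random. Give $z\in R$ the radius $2h+1+\min\{s_z,h^2\}$, where the $s_z$ are independent shifts with $q=1/2$. The truncation has no effect except with probability $m2^{-h^2}$, so we may analyze the untruncated shifts and add this term. By Lemma~\ref{lem:shift} with $w=2$, a given vertex has more than $k'$ relevant centers with probability at most $(7/8)^{k'}$.

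Let $Y$ be a maximal scattered set of $R$-fragile vertices, so that $|Y|<m$. Every $R$-fragile $v$ is within distance 2 of some $y\in Y$. A center relevant to $v$ has a score at $y$ that is within 6 of the highest score at $y$. We apply Lemma~\ref{lem:shift} with $w=6$ to each $y\in Y$. Altogether, the probability that any vertex is crowded is at most
\[
m\,2^{-h^2}+n\,(7/8)^{h\log n}+m\,(127/128)^{h^2}\;\le\;\frac1{2m},
\]
because $m\le2^{4h}$ and $h$ is large.

We now fix the radii by conditional expectations, as in~\cite{GHK18}. For $z\in R$, let $E_z$ be the event that some vertex within distance $2h^2+1$ of $z$ is crowded. A crowded vertex has a relevant center, so it suffices to avoid all the $E_z$. By the bound above, $\sum_z\Pr[E_z]\le1/2$.

The event $E_z$ depends only on the radii of centers within distance $4h^2+2$ of $z$, and $z$ can learn its description in $O(h^2)$ rounds. Join two members of $R$ if their distance is at most $8h^2+4$, and apply Theorem~\ref{thm:smallND} to this graph. Process the colors in turn. Each cluster of the current color fixes its radii so as to minimize the sum of the conditional probabilities of the events that depend on them.

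No event depends on two clusters of the same color. So the sum of all the conditional probabilities never increases, and at the end no $E_z$ occurs. The number of rounds is $h^2\cdot\poly(\log m)\cdot\log^* n=\poly(h)$.
\end{proof}

\end{document}
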